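\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
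\newcommand{\rk}{\mathrm{rk}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Frobenius-projective structures of finite level]
{Frobenius-projective structures of finite level: Rational curves and an optimal characterization of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakabayashi proved that a smooth projective variety in characteristic $p$ is a projective space if it contains a rational curve and admits a Frobenius-projective structure of infinite level. We find the optimal form of this theorem at finite level. Let $X\not\cong\PP^n$ be a smooth projective variety of dimension $n\ge2$ with a Frobenius-projective structure of level $N$, where $p^N>n$. We prove that $K_X$ is nef and that $K_X\cdot C\ge p^N-n-1$ for every rational curve $C\subseteq X$. Both the condition on $N$ and the lower bound are sharp, in every characteristic and every dimension. At infinite level, we deduce that the cotangent bundle of $X$ is nef.
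\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper studies rational curves on varieties with a \emph{Frobenius-projective structure of level $N$}, or \emph{$F^N$-projective structure}. We ask how large $N$ must be for the known characterization of projective spaces at level $N=\infty$ to take effect, and what form it takes at each finite level.

\subsection{Review of the complex case}

A projective structure on a complex manifold is an atlas with values in $\PP^n_{\mathbb C}$ whose transition maps are projective transformations. S.~Kobayashi and T.~Ochiai \cite{KO} initiated the classification of compact manifolds having one. An early step in that classification is to separate $\PP^n_{\mathbb C}$ from the other examples. It is the only Fano manifold with a projective structure (cf.~\cite{Ye}), and even the only compact K\"ahler manifold with a projective structure that contains a rational curve (cf.~\cite[Theorem 4.1]{JR}). Every other projective example therefore has nef canonical divisor.

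\subsection{Previous works in positive characteristic}

In characteristic $p$, one uses \'etale charts and allows the transition matrices to have $p^N$-th powers of functions as entries. The resulting $F^N$-projective structures were introduced by Y.~Hoshi \cite{Ho} for curves and by Y.~Wakabayashi \cite{W1} in general. An $F^\infty$-projective structure is a compatible system of such structures for all $N$. Wakabayashi proved (cf.~\cite[Theorem C, (ii)]{W1}) that a smooth projective variety with an $F^\infty$-projective structure is a projective space if it contains a rational curve, and in particular if it is Fano. The proof uses the triviality of the stratified fundamental group of $\PP^1$, so it needs all levels at once.

Some restriction on the level is necessary, because the Fermat hypersurface of degree $p^N+1$ has an $F^N$-projective structure (cf.~\cite[Theorem C]{W2}). Rational curves on this hypersurface were studied by M.~Shen \cite{Sh}, who used the fact that its embedded tangent bundle is a twisted Frobenius pull-back. Its schemes of linear subspaces were studied by R.~Cheng \cite{Ch}. More generally, S.~Fukasawa, K.~Furukawa, and H.~Kaji \cite{FFK} found congruences for the normal bundles of unramified rational curves on varieties with Gauss map of rank zero. Lemma \ref{Llift}, (i), below is a congruence of the same kind. To our knowledge, no characterization of $\PP^n$ at a fixed finite level was known in arbitrary dimension.

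\subsection{Results in this paper}

Let $X$ be a smooth projective variety of dimension $n\ge2$ over an algebraically closed field of characteristic $p>0$, and let $N$ be a positive integer. Our main result is the following. The case $p\mid(n+1)$ is allowed.

\begin{intthm}[cf. Theorems \ref{Tnef} and \ref{Tdeg}]\label{TA}
Suppose that $p^N>n$ and that $X$ admits an $F^N$-projective structure. If $X\not\cong\PP^n$, then the following assertions hold:
\begin{itemize}
\item[(i)] The canonical divisor $K_X$ is nef.
\item[(ii)] Every rational curve $C\subseteq X$ satisfies $K_X\cdot C\ge p^N-n-1$.
\end{itemize}
\end{intthm}

Thus level $1$ already suffices when $p>n$. Letting $N\to\infty$ in (ii) recovers Wakabayashi's theorem. The next result strengthens that theorem at infinite level as well, since a variety with nef cotangent bundle has no rational curves.

\begin{intthm}[cf. Theorem \ref{Tcot}]\label{TB}
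The following assertions hold:
\begin{itemize}
\item[(i)] If $X$ admits an $F^\infty$-projective structure, then either $X\cong\PP^n$ or $\Omega_X$ is nef.
\item[(ii)] If $X$ admits an $F^N$-projective structure with $p^N>n+1$, and $K_X$ is numerically trivial, then $\Omega_X$ is nef, hence numerically flat.
\end{itemize}
\end{intthm}

Wakabayashi's Fermat examples show that these bounds cannot be improved.

\begin{intthm}[cf. Section \ref{SSFermat}]\label{TC}
Let $p$, $N$, and $n\ge2$ be arbitrary.
\begin{itemize}
\item[(i)] $\PP^n$ is the only $n$-dimensional smooth Fano variety admitting an $F^N$-projective structure if and only if $p^N>n$.
\item[(ii)] Whenever $p^N>n$, the bound in Theorem \ref{TA}, (ii), is attained.
\item[(iii)] Theorem \ref{TB}, (ii), fails whenever $p^N=n+1$.
\end{itemize}
\end{intthm}

We do not attempt to classify the Fano examples in the range $p^N\le n$.

The difficulty at finite level is that a rational curve of least degree may be singular and obstructed, and the tangent bundle may be very unbalanced along it. We therefore lift the curve to an auxiliary smooth variety $Y_r$, which is purely inseparable over a Grassmann bundle of $\cT_X$. The number $p^N-n-1$ appears in the canonical divisor of $Y_r$, and bend-and-break on $Y_r$ leaves only a short list of splitting types. We exclude the unwanted types by studying ruled surfaces swept out by the curves through a point.

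The use of an inseparable modification to gain deformations follows Y.~Miyaoka \cite{Mi}. The use of second Chern characters to deform curves in a space of rational curves follows A.~J.~de Jong and J.~Starr \cite{dJS}.

\subsection{Notation and Conventions}

We work over an algebraically closed field $k$ of characteristic $p>0$. We fix $X$ as above and an ample divisor $A$ on $X$, and we set
\[
q:=p^N,\qquad \kappa:=q-n-1 .
\]
The letter $F$ denotes the $N$-th iterate of the absolute Frobenius of any scheme. Rational curves may be singular. Subbundles have locally free quotients, and pull-backs are often omitted from the notation. Numerical equivalence is written $\equiv$.

For a morphism $h$ from a smooth projective curve, $[h]$ is its numerical class and $D\cdot h:=\deg h^*D$. For a vector bundle $\cV$ and a $\mathbb Q$-divisor $D$, we call $\cV\langle D\rangle$ \emph{nef} if, for every such $h$, each quotient line bundle of $h^*\cV$ has degree at least $-D\cdot h$.

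We use the following standard results, valid in every characteristic. Here $V$ is a smooth projective variety.
\begin{itemize}
\item[(M1)] For a morphism $h:S\to V$ from a projective variety,
\[
\dim_{[h]}\Hom(S,V)\ge h^0(h^*\cT_V)-h^1(h^*\cT_V)
\]
(cf.~\cite[Theorem 2.6]{De}).
\item[(M2)] If $f:\PP^1\to V$ is nonconstant and $\dim_{[f]}\Hom(\PP^1,V)\ge2\dim V+2$, then $[f]$ is a sum of at least two, possibly equal, classes of rational curves (cf.~\cite[Proposition 3.2]{De}).
\item[(M3)] Let $Z$ be a projective variety with an ample line bundle $\psi$, and let $h:B\to Z$ be a nonconstant morphism from a smooth projective curve. If $h$ moves in a positive-dimensional family fixing the images of $b>0$ points, then $Z$ contains a rational curve of $\psi$-degree at most $2\deg(h^*\psi)/b$ (cf.~\cite{MM}, \cite[Proposition 3.5]{De}).
\item[(M4)] The cone $\NE(V)$ is the sum of $\NE(V)_{K_V\ge0}$ and of rays spanned by rational curves $C_i$ with $0<-K_V\cdot C_i\le\dim V+1$. For an ample $\mathbb Q$-divisor $D$, it is the sum of $\NE(V)_{K_V+D\ge0}$ and finitely many of these rays (cf.~\cite{Mo2}, \cite[Theorem 6.1]{De}).
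\item[(M5)] If $\cT_V$ is ample, then $V$ is a projective space (cf.~\cite[Theorem 8]{Mo1}).
\end{itemize}

\section{Incidence varieties of an $F^N$-projective structure}

In this section, we construct the varieties $Y_r$, compute their tangent bundles (cf.~Proposition \ref{PY}), and lift rational curves to them (cf.~Lemma \ref{Llift}).

\subsection{The Euler sequence}

Let $U$ be \'etale over $X$. For $g\in\PGL_{n+1}(U)$, let $g^{[q]}$ be obtained by raising the entries of $g$ to the $q$-th power. The rule $\phi\mapsto g^{[q]}\phi$ makes $\PGL_{n+1}$ act on the \'etale sheaf of \'etale morphisms $\phi:U\to\PP^n$. An \textbf{$F^N$-projective structure} is a subsheaf which is a torsor for this action. Since $k$ is perfect, the elements $g^{[q]}$ are exactly the sections coming from the $N$-th Frobenius twist of $U$. So this is the definition of \cite[Section 2.2]{W1}.

Until Section \ref{SSFermat}, we fix such a structure. It gives an \'etale cover $\{U_i\}$ of $X$, \'etale charts $\phi_i:U_i\to\PP^n$, and a cocycle $(g_{ij})$ with $\phi_i=g_{ij}^{[q]}\phi_j$. Let $\cP$ be the $\PGL_{n+1}$-torsor on $X$ defined by $(g_{ij})$.

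The Euler sequence of $\PP^n$ is $\PGL_{n+1}$-equivariant, so its pull-backs by the $\phi_i$ are glued by the $g_{ij}^{[q]}$. The isomorphisms $d\phi_i:\cT_{U_i}\to\phi_i^*\cT_{\PP^n}$ also glue, because $q$-th powers have zero differential. We obtain an exact sequence
\begin{equation}\label{Euler}
0\longrightarrow\cO_X\stackrel{\xi}{\longrightarrow}\cE\longrightarrow\cT_X\longrightarrow0 .
\end{equation}
Let $h:Z\to X$ be a morphism such that $h^*\cP$ comes from a vector bundle $\cW$ of rank $n+1$. Then the charts define a line subbundle $\cN\subseteq F^*\cW$, and
\begin{equation}\label{EW}
h^*\cE\cong F^*\cW\otimes\cN^\vee ,
\end{equation}
where $\xi$ corresponds to the inclusion of $\cN$.

\subsection{The varieties $Y_r$}

For $2\le r\le n+1$, let $G_r\to X$ be the bundle associated to $\cP$ whose fiber is the Grassmannian of $r$-dimensional subspaces $\Lambda\subseteq k^{n+1}$. It is smooth and projective. Over $U_i$, pull back the tautological subbundle by $F$ and tensor it with $\phi_i^*\cO(1)$. These bundles glue to a subbundle $\cE^+\subseteq\cE$ of rank $r$ on $G_r$. Put $\cE^-:=\cE/\cE^+$.

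\begin{defi}
The \textbf{$r$-th incidence variety} $Y_r\subseteq G_r$ is the zero scheme of the image of $\xi$ in $\cE^-$. On $Y_r$, we write
\[
\cT^+:=\cE^+/\cO\xi\ \subseteq\cT_X,\qquad \lambda:=c_1(\cE^+)=c_1(\cT^+),\qquad \cK:=\cT_{G_r/X}|_{Y_r}.
\]
\end{defi}

Over $U_i$, the points of $Y_r$ are the pairs $(u,\Lambda)$ with $\phi_i(u)\subseteq\Lambda^{[q]}$. In particular, $Y_{n+1}=X$.

\begin{prop}\label{PY}
The following assertions hold:
\begin{itemize}
\item[(i)] The morphism $Y_r\to\mathrm{Gr}(r-1,\cT_X)$ defined by $\cT^+$ is finite and bijective. In particular, $\alpha A-\lambda$ is ample for $\alpha\gg0$.
\item[(ii)] $Y_r$ is a smooth projective variety of dimension $2n-1+(r-2)(n-r)$. The differential of $Y_r\to X$ gives an exact sequence
\begin{equation}\label{ETY}
0\longrightarrow\cK\longrightarrow\cT_{Y_r}\longrightarrow\cT^+\longrightarrow0 ,
\end{equation}
and $F^*\cK\cong(\cE^+)^\vee\otimes\cE^-$.
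\item[(iii)] We have
\begin{equation}\label{EKY}
-qK_{Y_r}\equiv\kappa\lambda-rK_X .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
The morphism in (i) is proper, and it is bijective because $\Lambda\mapsto\Lambda^{[q]}$ is bijective. Hence it is finite, $Y_r$ is connected, and $-\lambda$ is relatively ample over $X$.

For (ii), fix a point of $Y_r$. After a constant projective transformation, we may assume near this point that $\phi_i=[1:t_1:\dots:t_n]$ and that $\Lambda$ is the graph of a matrix $(z_{jl})_{0\le l<r\le j\le n}$. The $t_j$ and $z_{jl}$ are \'etale coordinates on $G_r$, and $Y_r$ is given by
\[
t_j=z_{j0}^q+\sum_{l=1}^{r-1}z_{jl}^q\,t_l\qquad(r\le j\le n).
\]
The differentials $dt_j-\sum_lz_{jl}^q\,dt_l$ of these $n+1-r$ equations are independent, and they cut out the inverse image of $\cT^+$ in $\cT_{G_r}$. This gives the smoothness, the dimension, and \eqref{ETY}. Locally, $\cK$ is the bundle of homomorphisms from the tautological subbundle to the tautological quotient, which gives the formula for $F^*\cK$.

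Finally, $c_1(\cE^-)=-K_X-\lambda$. So (ii) yields
\[
-qK_{Y_r}\equiv q\lambda+r(-K_X-\lambda)-(n+1-r)\lambda=\kappa\lambda-rK_X .\qedhere
\]
\end{proof}

\subsection{Canonical lifts of rational curves}

For a nonconstant morphism $f:\PP^1\to X$, write $f^*\cE\cong\bigoplus_{i=0}^n\cO(e_i)$ with $e_0\ge\dots\ge e_n$. We call $(e_0,\dots,e_n)$ the \textbf{type} of $f$, and we put
\[
d(f):=\sum_ie_i=-K_X\cdot f,\qquad P(f):=\sum_i\max(e_i,0).
\]
Composing $f$ with a finite map $\PP^1\to\PP^1$ multiplies both numbers by the degree of that map.

\begin{lemma}\label{Llift}
The following assertions hold:
\begin{itemize}
\item[(i)] The $e_i$ are all congruent modulo $q$, and $P(f)>0$.
\item[(ii)] Every subbundle of $f^*\cE$ has degree at most $P(f)$. Among the subbundles of degree $P(f)$ containing $\xi$, there is a smallest one, $\cE_f$. Its rank $r=r(f)$ satisfies $r\ge2$, $e_{r-2}>0$, $e_{r-1}\ge0$, and $e_j\le0$ for $j\ge r$.
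\item[(iii)] For each $r'$ with $r\le r'\le n+1$, there is a lift of $f$ to $Y_{r'}$ along which $\cE^+\cong\bigoplus_{i<r'}\cO(e_i)$ and $\cE^-\cong\bigoplus_{j\ge r'}\cO(e_j)$. For $r'=r$ this lift is unique, and $\cE^+=\cE_f$ along it.
\end{itemize}
\end{lemma}

\begin{proof}
By Tsen's theorem, \eqref{EW} applies to $f$. Splitting $\cW$ into line bundles gives the congruences. To prove $P(f)>0$, we may assume that $f$ is birational onto its image. If all $e_i\le0$, then $\xi$ spans a direct summand, so $f^*\cT_X$ has no positive summand. This contradicts $df\ne0$.

A subbundle $\cE'\subseteq f^*\cE$ satisfies
\[
\deg\cE'=\chi(\cE'(-1))\le h^0(\cE'(-1))\le h^0(f^*\cE(-1))=P(f).
\]
If equality holds, then $\cE'$ contains the sum $\cE^{>0}$ of the positive summands. Modulo $\cE^{>0}$, the section $\xi$ is a constant vector in the sum of the trivial summands. Since $k$ is perfect, a constant change of basis in the corresponding summands of $\cW$ makes this vector either zero or the first basis vector. Then $\cE_f:=\cE^{>0}+\cO\xi$ is the sum of the first $r$ summands. It has positive degree and a nowhere vanishing section, so $r\ge2$. This proves (ii).

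The first $r'$ summands of $\cW$ define the lift in (iii). Uniqueness for $r'=r$ follows from (ii) and Proposition \ref{PY}, (i).
\end{proof}

We call the lift $\tilde f:\PP^1\to Y_{r(f)}$ in (iii) the \textbf{canonical lift} of $f$.

\section{Minimal families of rational curves}

In this section, we assume $\kappa\ge0$. We construct complete families of canonical lifts and list their possible types (cf.~Proposition \ref{Ptypes}). We then prove an inequality for one-parameter subfamilies through a point (cf.~Proposition \ref{Psurf}) and use it to shorten the list.

\subsection{Minimal morphisms}\label{SSmin}

\begin{defi}
A nonconstant morphism $f:\PP^1\to X$ is \textbf{minimal} if the following holds. Whenever nonconstant morphisms $f_1,\dots,f_l:\PP^1\to X$ satisfy $\sum_i[f_i]=[f]$ and $\sum_iP(f_i)\ge P(f)$, we have $l=1$, $P(f_1)=P(f)$, and $r(f_1)\ge r(f)$.
\end{defi}

A minimal morphism is birational onto its image. Indeed, if $f$ is a degree $l$ cover of $f'$, then we may take $f_1=\dots=f_l=f'$.

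Call the class of a rational curve \textbf{indecomposable} if it is not a sum of two or more classes of rational curves. Every indecomposable class is represented by a minimal morphism: first maximize $P(f)$, and then minimize $r(f)$. The maximum exists because $P(f)=\lambda\cdot\tilde f<\alpha A\cdot f$.

For the rest of this section, fix a minimal morphism $f$. Write $r$, $d$, $P$ for its invariants, and put
\begin{equation}\label{Ec}
Y:=Y_r,\qquad c:=-K_Y\cdot\tilde f=\frac{\kappa P+rd}{q}.
\end{equation}
Let $M$ be the moduli stack of unpointed stable maps of genus $0$ to $Y$ with numerical class $[\tilde f]$. It is a proper Artin stack with a projective coarse moduli scheme (cf.~\cite[Theorem 2.8 and Section 2.5]{AO}).

\begin{lemma}\label{LM}
Every $k$-point of $M$ is the canonical lift of a minimal morphism with invariants $r$, $d$, $P$. Distinct points give distinct curves in $X$. Moreover, $M$ is a projective scheme, and its universal curve $U\to M$ is a $\PP^1$-bundle.
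\end{lemma}

\begin{proof}
Take a stable map in $M$. Let $f_1,\dots,f_l$ be the projections to $X$ of those components which are not contracted in $X$. Their $\lambda$-degrees are at most $P(f_i)$. Any other component is either contracted in $Y$ or of negative $\lambda$-degree. The total $\lambda$-degree is $P$. So minimality gives $l=1$ and $P(f_1)=P$, and all other components are contracted in $Y$. By stability there are no other components.

Along this map, $\cE^+$ has degree $P(f_1)$ and therefore contains $\cE_{f_1}$. The two coincide because $r(f_1)\ge r$. Hence the map is $\tilde f_1$, and $f_1$ is minimal. In particular, $f_1$ is birational onto its image. Thus the stable map is determined by its image in $X$ and has trivial automorphism group scheme. So $M$ equals its coarse moduli scheme.
\end{proof}

We call these morphisms $f_1$ the \textbf{members} of $M$. For $x\in X$, let $U_x$ be the fiber over $x$ of the evaluation map $U\to Y\to X$, and put $\psi:=\omega_{U/M}|_{U_x}$. A morphism $Z\to U_x$ from a projective variety gives a $\PP^1$-bundle $\pi:S:=Z\times_MU\to Z$ with a section $\sigma$, together with morphisms
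\[
\tilde\mu:S\to Y,\qquad \mu:S\to X,\qquad\text{where }\mu(\sigma)=\{x\}.
\]
Put $L:=\pi^*\psi$ and $H:=\sigma+L$. Then $\cO(H)$ has degree $1$ on the fibers and is trivial on $\sigma$. Consequently,
\begin{equation}\label{Epull}
\mu^*D\sim(D\cdot f)\,H\quad\text{for every divisor $D$ on $X$.}
\end{equation}

\begin{lemma}\label{Ldim}
The line bundle $\psi$ is ample. At every point $u\in U_x$, we have
\begin{equation}\label{Edim}
n-3+c+(r-2)(n-r)\ \le\ \dim_uU_x\ \le\ n-1 .
\end{equation}
\end{lemma}

\begin{proof}
By (M1), $\dim_uU\ge c+\dim Y-2$. Subtracting $n$ gives the lower bound.

The map $U_x\to M$ has finite fibers. So if $Z\subseteq U_x$ is a curve, then $\mu(S)$ is a surface by Lemma \ref{LM}. By \eqref{Epull}, it follows that $\psi\cdot Z=H^2>0$.

Now let $Z\subseteq U_x$ be a subvariety of any dimension $z$. Every curve $\Gamma\subseteq S$ not contained in $\sigma$ has $H\cdot\Gamma=\sigma\cdot\Gamma+L\cdot\Gamma>0$. Hence $\mu$ is quasi-finite outside $\sigma$. This gives $z+1\le n$ and $\psi^z\cdot Z=H^{z+1}>0$. Ampleness follows from the Nakai--Moishezon criterion.
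\end{proof}

\subsection{Possible types}

\begin{prop}\label{Ptypes}
Suppose that $K_X\cdot f<\kappa$. Then the type of each member of $M$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $r=n+1$ and the type is $(1,\dots,1)$;
\item[(b)] $r=2$, $c=2$, $e_0\ge2$, and $e_1\ge1$;
\item[(c)] $(n,q)=(3,5)$, $r=3$, $c=2$, and the type is $(5,5,0,-10)$;
\item[(d)] $r=2$, $e_1=0$, and either $\kappa=0$ and $d=q$, or $\kappa\ge1$ and $d=0$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{Edim},
\begin{equation}\label{Ekey}
c+(r-2)(n-r)\le2 .
\end{equation}
If $r=n+1$, then $c=d=P$, and \eqref{Ekey} reads $d\le n+1$. If moreover $e_n=0$, then $e_0,\dots,e_{n-1}$ are positive multiples of $q$, so $d\ge nq>n+1$. Hence $e_n>0$, and (a) holds.

Suppose now that $r\le n$. Let $e\in\{0,\dots,q-1\}$ be the common residue of the $e_i$. Then $P=re+aq$ for an integer $a\ge0$. Modulo $q$, the degree $d$ is congruent to $(n+1)e$, hence to $-\kappa e$. So $d+\kappa e=wq$ for an integer $w$. By \eqref{Ec} and \eqref{Ekey},
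\[
c=rw+a\kappa\le2 .
\]

Assume $e\ge1$. The hypothesis $d+\kappa>0$ gives $w\ge1$. Therefore $r=c=2$ and $e_1\ge1$. If $e_0=1$, then $e_n\le1-q$, so $d\le-\kappa$, contrary to the hypothesis. Thus (b) holds.

Assume $e=0$. Then $a\ge r-1\ge1$, and $w\ge0$ because $d>-\kappa>-q$. If $w\ge1$, then $r=c=2$, $w=1$, and $\kappa=0$, so (b) or (d) holds. If $w=0$, then $d=0$, $\kappa\ge1$, and $c=a\kappa$. For $r=2$, either $e_1=0$ and (d) holds, or $a=c=2$ and (b) holds. For $r\ge3$, we get $a=c=2$, $r=3$, and $\kappa=1$. Then \eqref{Ekey} forces $n=3$, so $q=5$ and (c) holds.
\end{proof}

\subsection{Deformations of ruled surfaces}\label{SSsurf}

Let $B\to U_x$ be a nonconstant morphism from a smooth projective curve. We use the notation of Section \ref{SSmin} with $Z=B$, and we put $m:=\deg\psi|_B>0$. On the ruled surface $S$,
\[
H^2=H\cdot L=m,\qquad L^2=0,\qquad\omega_{S/B}\cong\cO(L-2H).
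\]
Let $\cG$ be a vector bundle on $S$ which splits as $\bigoplus_i\cO(d_i)$ on a general fiber. Put
\[
|\cG|:=\sum_id_i,\qquad\delta(\cG):=\frac{\deg\cG|_\sigma}{m},\qquad\eps(\cG):=\frac12\sum_id_i^2-\frac{\ch_2(\cG)}{m}.
\]
Then $c_1(\cG)\equiv|\cG|H+\delta(\cG)L$. Also, $\eps(\cG^\vee)=\eps(\cG)$ and $\eps(F^*\cG)=q^2\eps(\cG)$. The multiplicativity of the Chern character gives
\begin{equation}\label{Etensor}
\eps(\cG\otimes\cG')=\rk(\cG')\eps(\cG)+\rk(\cG)\eps(\cG')-|\cG|\,\delta(\cG')-|\cG'|\,\delta(\cG).
\end{equation}
If $\cG$ is a sum of copies of $\cO(e)$ on \emph{every} fiber, then $\cG(-eH)$ is pulled back from $B$, so
\begin{equation}\label{Ebal}
\eps(\cG)=-e\,\delta(\cG).
\end{equation}
Since $\cE|_\sigma$ is trivial, we may put
\[
\gamma:=-\delta(\cE^+)=\delta(\cE^-)\ge0,\qquad\eps^\pm:=\eps(\cE^\pm),\qquad Q:=-|\cE^-|=P-d .
\]

\begin{prop}\label{Psurf}
Let $(e_0,\dots,e_n)$ be the type of a general fiber of $S$. Then
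\begin{equation}\label{Esurf}
\begin{split}
2n-1\ \ge\ &\sum_{i<r}\binom{e_i+1}{2}-\gamma-\eps^++\frac{(n+1)\gamma}{q}\\
&-\frac{(n+1-r)\eps^++r\eps^-+(P+Q)\gamma}{q^2}.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We estimate $\Theta:=h^0(\tilde\mu^*\cT_Y)-h^1(\tilde\mu^*\cT_Y)$ from both sides.

First, we bound $\Theta$ from above. By (M1), $\tilde\mu$ lies on an irreducible component of $\Hom(S,Y)$ of dimension at least $\Theta$. Every morphism in this component has class $[\tilde f]$ on the fibers of $\pi$. It also has $A$-degree zero on $\sigma$, so it sends $\sigma$ to a point of $X$. Requiring this point to be $x$, we obtain a subvariety $T$ with $\dim T\ge\Theta-n$ and a classifying morphism $T\to\Hom(B,U_x)$. The maps in its image have $\psi$-degree $m$.

Two points of $T$ with the same image differ by a $B$-automorphism of $S$ preserving $\sigma$. The group of such automorphisms has dimension at most
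\[
h^0(\cT_{S/B}(-\sigma))=h^0(\cO(H))\le1+h^0(\psi|_B)\le m+2 .
\]
The image of $T$ has dimension at most $(n-1)(2m+1)$. Otherwise, since $\dim U_x\le n-1$, evaluation at $2m+1$ points of $B$ would have a positive-dimensional fiber on this image. Then (M3) would give a curve in $U_x$ of $\psi$-degree at most $2m/(2m+1)<1$, contrary to the ampleness of $\psi$. Altogether,
\begin{equation}\label{Eupper}
\Theta\le(2n-1)m+2n+1 .
\end{equation}

Next, we bound $\Theta$ from below. We write $O(1)$ for quantities bounded in terms of the $e_i$ and the genus of $B$. For the bundles considered below, Riemann--Roch gives
\begin{equation}\label{ERR}
\chi(\cG)=\Big(\sum_i\frac{d_i(d_i+1)}2+\delta(\cG)-\eps(\cG)\Big)m+O(1).
\end{equation}
The bundle $\cT^+$ is globally generated on the fibers, so $h^2(\cT^+)=0$. Moreover, $\chi(\cT^+)=\chi(\cE^+)+O(1)$.

Let $(d_i)$ be the splitting type of $\cK$ on a general fiber. All $d_i$ are $\le0$, by Proposition \ref{PY}, (ii), and Lemma \ref{Llift}. The restriction $\cK|_\sigma$ is globally generated, being pulled back from the tangent bundle of the Grassmannian $(G_r)_x$.

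Filter $H^0(\omega_S\otimes\cK^\vee)$ by the order $l\ge0$ of vanishing along $\sigma$. The $l$-th graded piece injects into the space of sections of the image of
\[
\pi_*\big(\omega_S\otimes\cK^\vee(-l\sigma)\big)\longrightarrow\omega_B\otimes\psi^{l+1}\otimes\cK^\vee|_\sigma .
\]
This image has rank $n_l:=\#\{i:-d_i\ge l+2\}$. As $\cK^\vee|_\sigma$ is a subbundle of a trivial bundle, the image embeds into $(\omega_B\otimes\psi^{l+1})^{\oplus n_l}$. By Serre duality,
\[
h^2(\cK)\le\sum_{l\ge0}n_l(l+1)m+O(1)=\sum_i\frac{d_i(d_i+1)}2\,m+O(1).
\]
Combining this with \eqref{ETY} and \eqref{ERR}, we obtain
\begin{equation}\label{Elower}
\begin{split}
\Theta&\ge\chi(\cT^+)+\chi(\cK)-h^2(\cK)\\
&\ge\Big(\sum_{i<r}\binom{e_i+1}2-\gamma-\eps^++\delta(\cK)-\eps(\cK)\Big)m+O(1).
\end{split}
\end{equation}
The isomorphism $F^*\cK\cong(\cE^+)^\vee\otimes\cE^-$ and \eqref{Etensor} give
\[
q\,\delta(\cK)=(n+1)\gamma,\qquad q^2\eps(\cK)=(n+1-r)\eps^++r\eps^-+(P+Q)\gamma .
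\]
So the coefficient of $m$ in \eqref{Elower} is the right-hand side of \eqref{Esurf}.

Finally, precompose $B\to U_x$ with the $k$-linear Frobenius morphism $B_j\to B$ of degree $p^j$. This multiplies $m$ by $p^j$. It changes neither the genus nor the numbers $e_i$, $\gamma$, $\eps^\pm$. Comparing \eqref{Eupper} with \eqref{Elower} as $j\to\infty$ proves the assertion.
\end{proof}

We shall use the following bound on $\gamma$. Call a point of $U$ \textbf{immersive} if the corresponding member $\PP^1\to X$ has nonzero differential at the marked point. A general point of each member is immersive. By \eqref{ETY}, $d\mu$ maps $\cT_{S/B}$ into $\cT^+$, and these two bundles have degrees $-m$ and $-\gamma m$ on $\sigma$. Therefore
\begin{equation}\label{Egamma}
\gamma\le1\quad\text{if $r=2$ and $B$ passes through an immersive point.}
\end{equation}

\subsection{Reduction to type (d)}

\begin{prop}\label{Pred}
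Suppose that $K_X\cdot f<\kappa$ and $X\not\cong\PP^n$. Then every member of $M$ satisfies condition (d) of Proposition \ref{Ptypes}.
\end{prop}

\begin{proof}
All members have the same $r$. So if (a) or (c) holds for one member, then it holds for all.

First, suppose that (a) holds. By \eqref{Edim}, some $U_x$ contains a subvariety $Z$ of dimension $n-1$. The corresponding morphism $\mu:S\to X$ is generically finite, hence surjective. The bundle $\mu^*\cE\otimes\cO(-H)$ is trivial on every fiber of $\pi$ and on $\sigma$, so it is trivial. By \eqref{Epull}, $\cE\langle-A/(A\cdot f)\rangle$ is nef. Thus $\cE$ and its quotient $\cT_X$ are ample, and (M5) gives the contradiction $X\cong\PP^n$.

Next, suppose that some member satisfies (b). Choose such a member with $e_1$ maximal. Take an immersive point $u\in U_x$ on it. If $e_0>e_1$, we also require that $\xi$ does not lie in the subbundle $\cO(e_0)\subseteq\cE^+$ at $u$. This is possible because $\xi$ vanishes nowhere and $e_0>0$. Since $c=2$, \eqref{Edim} provides a curve $B\to U_x$ through $u$. By semicontinuity and the maximality of $e_1$, the bundle $\cE^+$ has type $(e_0,e_1)$ on the generic fiber of $S$.

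Extend a line subbundle of degree $e_0$ on the generic fiber to a saturated invertible subsheaf $\cA\subseteq\cE^+$. We obtain an exact sequence
\[
0\longrightarrow\cA\longrightarrow\cE^+\longrightarrow\mathcal I_\Sigma\otimes\cB\longrightarrow0,
\]
where $\Sigma$ is a finite subscheme and, for some rational number $y$,
\[
c_1(\cB)\equiv e_1H+yL,\qquad c_1(\cA)\equiv e_0H-(\gamma+y)L .
\]
If $e_0>e_1$, then $\cA$ restricts to the subbundle $\cO(e_0)$ on each fiber of type $(e_0,e_1)$. By the choice of $u$, the section $\xi$ then induces a nonzero section of $\cB|_\sigma$, so $y\ge0$. Thus $(e_0-e_1)y\ge0$ in every case. Since $\xi$ vanishes nowhere, $c_2(\cE^+)=0$. Using \eqref{Egamma}, we reach the contradiction
\[
0\ge\frac{c_1(\cA)\cdot c_1(\cB)}{m}=e_0e_1+(e_0-e_1)y-e_1\gamma\ge e_1(e_0-1)>0 .
\]

Finally, suppose that (c) holds. Take an immersive point $u\in U_x$. Choose a vector $v$ in the plane $\cT^+|_u\subseteq\cT_X|_x$ which is not tangent to the corresponding member at its marked point. It defines a section of the line bundle $\cE^-=\cT_X/\cT^+$ on $U_x$ which vanishes at $u$. By \eqref{Edim}, $\dim_uU_x=2$. So there is a curve $B\to U_x$ through $u$ along which $v\in\cT^+$. The map $v\wedge d\mu:\cT_{S/B}|_\sigma\to\det\cT^+|_\sigma$ is nonzero, whence $\gamma\le1$.

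On every fiber we have $\cE^+=\cO(5)^{\oplus2}\oplus\cO\xi$ and $\cE^-\cong\cO(-10)$. By \eqref{Ebal}, $\eps^+=\eps(\cT^+)=5\gamma$ and $\eps^-=10\gamma$. Now \eqref{Esurf} reads $5\ge30-\frac{37}5\gamma$, which is false.
\end{proof}

In the situation of this proposition, $\cE^+$ has type $(P,0)$ on every member, and $P=aq$ with $a\ge1$. For any curve $B\to U_x$, \eqref{Ebal} gives $\eps^+=\eps(\cT^+)=P\gamma$. So \eqref{Esurf} becomes
\begin{equation}\label{Ed}
2n-1\ge\binom{P+1}2-(P+1)\gamma+\frac{(n+1)\gamma}q-\frac{(nP+Q)\gamma+2\eps^-}{q^2}.
\end{equation}
To exclude type (d), it remains to bound $\eps^-$ from above.

\section{Characterizations of projective spaces}

In this section, we prove Theorems \ref{TA}, \ref{TB}, and \ref{TC}. The two alternatives in condition (d) are treated in Sections \ref{SSI} and \ref{SSII}, with different choices of the minimal morphism.

\subsection{Characterization I (Nefness of the canonical divisor)}\label{SSI}

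\begin{thm}\label{Tnef}
Suppose that $X$ admits an $F^N$-projective structure with $p^N>n$. If $K_X$ is not nef, then $X\cong\PP^n$.
\end{thm}

\begin{proof}
Assume $X\not\cong\PP^n$. By (M4), there is a rational curve of negative $K_X$-degree. Choose one of least $A$-degree. Its class is indecomposable, so it is represented by a minimal morphism $f$. Proposition \ref{Pred} gives $r=2$, $\kappa=0$, and $d=q=n+1$. In particular, $c=2$.

Suppose that $n=2$. Then $q=3$, and Lemma \ref{Llift}, (i), shows that every rational curve has $K_X$-degree divisible by $3$. But a surface other than $\PP^2$ whose canonical divisor is not nef either contains a $(-1)$-curve or is a $\PP^1$-bundle over a curve (cf.~\cite[Theorem 2.1]{Mo2}). This is a contradiction. Hence $n\ge3$ and $q\ge4$.

We claim that every member $f'$ of $M$ has $e_2=\dots=e_n$. If not, choose $r'$ with $3\le r'\le n$ and $e_{r'-1}>e_{r'}$. Take the lift of $f'$ to $Y_{r'}$ given by Lemma \ref{Llift}, (iii). By \eqref{EKY}, its anticanonical degree is $r'$. By (M1), the dimension of $\Hom(\PP^1,Y_{r'})$ at this lift is at least
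\[
r'+2n-1+(r'-2)(n-r')\ge2n+2 .
\]
All summands of $\cK$ along the lift are negative. By \eqref{ETY}, the morphism $\Hom(\PP^1,Y_{r'})\to\Hom(\PP^1,X)$ is therefore unramified at this point. Hence $\dim_{[f']}\Hom(\PP^1,X)\ge2n+2$, and (M2) contradicts indecomposability. This proves the claim.

By \eqref{Edim}, there is a curve $B\to U_x$ through an immersive point, so $0\le\gamma\le1$. The claim and \eqref{Ebal} give $\eps^-=Q\gamma/(n-1)\le Q\gamma$, where $P=aq$ and $Q=(a-1)q$. Since $q=n+1\ge4$, inequality \eqref{Ed} yields
\begin{align*}
2n-1&\ge\binom{aq}2-\frac{na+3(a-1)}q>\binom{aq}2-2a+1\\
&\ge\binom q2-1\ge2q-3=2n-1 .
\end{align*}
This contradiction proves the theorem.
\end{proof}

\subsection{Characterization II (Degrees of rational curves)}\label{SSII}

\begin{thm}\label{Tdeg}
Suppose that $X$ admits an $F^N$-projective structure with $p^N>n$. If $X$ contains a rational curve $C$ with $K_X\cdot C<p^N-n-1$, then $X\cong\PP^n$.
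\end{thm}

\begin{proof}
Assume $X\not\cong\PP^n$. Then $K_X$ is nef by Theorem \ref{Tnef}. Choose $C$ as in the statement with least $A$-degree. Its class is indecomposable, so Proposition \ref{Pred} gives $\kappa\ge1$ and $K_X\cdot C=0$. In particular, $q\ge n+2$. Lemma \ref{L24} below excludes $(n,q)=(2,4)$, so $q\ge5$.

First, we choose a suitable minimal morphism. Let $\tau$ be the supremum of the ratios $\deg\cV/(A\cdot h)$. Here $h$ runs over the nonconstant morphisms from smooth projective curves to $X$ with $K_X\cdot h=0$, and $\cV$ runs over the subbundles of $h^*\cT_X$. Taking $\cV=\cE_f/\cO\xi$, we see that
\begin{equation}\label{Etau}
0<P(f)\le\tau\,A\cdot f\quad\text{for every nonconstant $f:\PP^1\to X$ with $d(f)=0$.}
\end{equation}
By Proposition \ref{PY}, (i), there is an $r'$ such that $\tau$ is the supremum of $(\lambda\cdot\Gamma)/(A\cdot\Gamma)$ over the curves $\Gamma\subseteq Y_{r'}$ with $K_X\cdot\Gamma=0<A\cdot\Gamma$. Choose $\alpha$ with $\alpha A-\lambda$ ample. Then $0<\tau\le\alpha$. Choose a rational number $\eta>0$ so small that
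\[
\tau':=\frac{\eta\alpha}{\eta+\kappa/q}<\tau .
\]
By (M4), there are finitely many rational curves $C_i\subseteq Y_{r'}$ such that each $\Gamma$ as above can be written as
\[
\Gamma\equiv z+\sum_ia_iC_i,\quad a_i\ge0,\quad z\in\NE(Y_{r'}),\quad\big(K_{Y_{r'}}+\eta(\alpha A-\lambda)\big)\cdot z\ge0 .
\]
Since $K_X$ is nef, it has degree zero on $z$ and on each $C_i$ that occurs. So \eqref{EKY} gives $\lambda\cdot z\le\tau'A\cdot z$. The curves $C_i$ contracted in $X$ have $\lambda\cdot C_i<0$. It follows that the supremum $\tau$ is attained by one of the finitely many $C_i$.

By Lemma \ref{Llift}, (ii), equality therefore holds in \eqref{Etau} for some $f$. Among all such $f$, first minimize $A\cdot f$ and then minimize $r(f)$. This $f$ is minimal. Indeed, suppose that $\sum[f_i]=[f]$ and $\sum P(f_i)\ge P(f)$. Each $d(f_i)$ is zero because $K_X$ is nef, so each $f_i$ gives equality in \eqref{Etau}. The required conclusions now follow from the choice of $f$.

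Next, we apply Proposition \ref{Pred} to $f$. It gives $r=2$, $P=Q=aq$, and $c=a\kappa$. By \eqref{Edim}, $\dim_uU_x\ge n-3+\kappa=q-4\ge1$. So there is a curve $B\to U_x$ through an immersive point, and $0\le\gamma\le1$. We claim that the bundle
\[
\cG:=(\cE^-)^\vee\otimes\pi^*\det(\cE^-|_\sigma)
\]
on $S$ is nef. Let $\Gamma\to S$ be a morphism from a smooth projective curve, and let $\cM\subseteq\cE^-|_\Gamma$ be a line subbundle. Its inverse image in $\cT_X|_\Gamma$ is a subbundle of degree $\deg\cM+(PH-\gamma L)\cdot\Gamma$. By \eqref{Epull}, $K_X\cdot\Gamma=0$. So this degree is at most $\tau A\cdot\Gamma=PH\cdot\Gamma$; this also holds if $\Gamma$ is contracted in $X$, since $\cT_X|_\Gamma$ is then trivial. Hence $\deg\cM\le\gamma L\cdot\Gamma$, which proves the claim.

A nef bundle on a surface satisfies $c_1^2-c_2\ge0$, as this is the top self-intersection number of its tautological class. We have $c_1(\cG)\equiv PH+(n-2)\gamma L$, and \eqref{Etensor} gives $\eps(\cG)=\eps^--P\gamma$. Since $c_1^2-c_2=\frac12c_1^2+\ch_2$, we obtain
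\[
\eps^-\le\frac{P^2}2+\frac12\sum_{j\ge2}e_j^2+(n-1)P\gamma\le P^2+(n-1)P .
\]

Finally, we substitute this into \eqref{Ed}. Using $0\le\gamma\le1$, $q\ge n+2$, and $q\ge5$, we find
\begin{align*}
2n-1&\ge\binom{aq}2-1-\frac{(n+1)(a-1)}q-2a^2-\frac{2(n-1)a}q\\
&>\binom{aq}2-2a^2-3a\ \ge\ a^2\left(\binom q2-5\right)\ \ge\ 2q-5\ \ge\ 2n-1 .
\end{align*}
This contradiction proves the theorem.
\end{proof}

It remains to treat the case set aside in the proof.

\begin{lemma}\label{L24}
Suppose that $(n,q)=(2,4)$ and $K_X$ is nef. Then $X$ contains no rational curve $C$ with $K_X\cdot C=0$.
\end{lemma}

\begin{proof}
Let $f$ be the normalization of such a curve. The three integers $e_i$ are congruent modulo $4$ and have sum zero. So they are divisible by $4$, and $e_2<0$. Hence $r(f)=2$ and $P(f)\ge4$. The map $df:\cO(2)\to\cT^+\cong\cO(P(f))$ therefore vanishes at some point. Let $t$ be a local parameter there.

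In a suitable chart, the germ of $f$ is $[1:v_1:v_2]$ with $v_1,v_2\in t^2k[[t]]$. Since $f$ lifts to $Y_2$, there is a relation $b_0^4+b_1^4v_1+b_2^4v_2=0$ in $k[[t]]$ in which some $b_i$ is a unit. Thus $v_1$ and $v_2$ are linearly dependent over $k$ modulo $t^4$. The subring $k[[v_1,v_2]]$ then has colength at least $2$ in $k[[t]]$. So $C$ has arithmetic genus at least $2$, and $C^2\ge2$ by adjunction.

By the Hodge index theorem, every nef divisor of degree zero on $C$ is numerically trivial. This applies to $K_X$, and also to the pull-back of an ample divisor from the Albanese variety. Hence $b_1(X)=0$ and $c_2(X)=2+b_2(X)>0$. Noether's formula gives $c_2(X)=12\chi(\cO_X)$, and $\chi(\cO_X)\le1+h^0(\omega_X)\le2$. So $c_2(X)\in\{12,24\}$.

The Brauer class of $\cP$ is killed by $3$. It is also killed by $4$, because the $\PP^2$-bundle defined by $(g_{ij}^{[4]})$ has the section $(\phi_i)$. So the class vanishes, and \eqref{EW} holds on $X$. For bundles of rank $3$, the number $3c_2-c_1^2$ is invariant under twisting by line bundles. Therefore
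\[
3c_2(X)=3c_2(\cE)-c_1(\cE)^2=16\big(3c_2(\cW)-c_1(\cW)^2\big).
\]
Neither $36$ nor $72$ is divisible by $16$, a contradiction.
\end{proof}

Theorems \ref{Tnef} and \ref{Tdeg} together prove Theorem \ref{TA}.

\subsection{Characterization III (Nefness of the cotangent bundle)}

\begin{thm}\label{Tcot}
Suppose that $X\not\cong\PP^n$ admits an $F^N$-projective structure with $p^N>n+1$. Then $\Omega_X\langle\theta K_X\rangle$ is nef, where
\[
\theta:=\frac2\kappa+\frac{2nq}{\kappa^2}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{PY}, (i), it suffices to show that $D:=\theta K_X-\lambda$ is nef on $Y_2$. By \eqref{EKY},
\[
D\equiv\frac q\kappa\Big(K_{Y_2}+\frac{2n}\kappa K_X\Big).
\]
Since $K_X$ is nef, $D$ is nonnegative on $\NE(Y_2)_{K_{Y_2}\ge0}$. By (M4), it remains to consider a rational curve $C\subseteq Y_2$ with $0<-K_{Y_2}\cdot C\le\dim Y_2+1=2n$. Curves contracted in $X$ have positive $K_{Y_2}$-degree by \eqref{EKY}, so $C$ maps onto a rational curve in $X$. Theorem \ref{Tdeg} gives $K_X\cdot C\ge\kappa$, and hence $D\cdot C\ge0$.
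\end{proof}

Taking $K_X\equiv0$ gives Theorem \ref{TB}, (ii). An $F^\infty$-projective structure provides a structure of every finite level, and $\theta\to0$ as $N\to\infty$. This gives Theorem \ref{TB}, (i). We do not claim that the constant $\theta$ is optimal.

\subsection{Optimality (Fermat hypersurfaces)}\label{SSFermat}

The structure in the next proposition is due to Wakabayashi (cf.~\cite[Theorem C]{W2}). We verify its existence directly, so as to cover all $p$ and all $n\ge2$.

\begin{prop}\label{PFermat}
The hypersurface $X=\{x_0^{q+1}+\dots+x_{n+1}^{q+1}=0\}\subseteq\PP^{n+1}$ admits an $F^N$-projective structure. It satisfies $\omega_X\cong\cO_X(q-n-1)$, contains a line, and is not isomorphic to $\PP^n$.
\end{prop}

\begin{proof}
Let $\cW$ be the kernel of $(x_0,\dots,x_{n+1}):\cO_X^{\oplus(n+2)}\to\cO_X(1)$. The equation of $X$ says that $F^*\cW$ contains the tautological line bundle $\cN=\cO_X(-1)$. On $U_i=\{x_i\ne0\}$, omitting the $i$-th coordinate trivializes $\cW$. In this trivialization, $\cN$ defines the linear projection $\phi_i:U_i\to\PP^n$ that omits $x_i$. It is \'etale, because the $x_i$-derivative $x_i^q$ of the equation does not vanish on $U_i$. If $g_{ij}$ are the transition matrices of $\cW$, then $\phi_i=g_{ij}^{[q]}\phi_j$.

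To see that these charts generate a torsor, we must check that the action is free. Suppose that $g^{[q]}=(a_{jl})$ fixes a chart $[t_0:\dots:t_n]$ with $t_0=1$. In the function field $K$ of the chart, we then have
\[
\sum_la_{jl}t_l=t_j\sum_la_{0l}t_l\qquad(1\le j\le n),\qquad a_{jl}\in K^q .
\]
The monomials in $t_1,\dots,t_n$ with exponents less than $q$ form a basis of $K$ over $K^q$. Since $n\ge2$, comparing the coefficients of $t_jt_l$ for distinct $j,l\ge1$ gives $a_{0l}=0$ for all $l\ge1$. It follows that $(a_{jl})$ is scalar.

The formula for $\omega_X$ is adjunction. If $\zeta^{q+1}=-1$, then $X$ contains the line $\ell=\{[s:\zeta s:t:\zeta t:0:\dots:0]\}$. As $-K_X\cdot\ell=n+1-q<n+1$, we have $X\not\cong\PP^n$.
\end{proof}

This hypersurface is Fano when $q\le n$. When $q>n$, the line $\ell$ attains the bound of Theorem \ref{TA}, (ii). When $q=n+1$, the canonical bundle is trivial, while $\Omega_X$ is not nef because $\Omega_X|_\ell$ has the quotient $\cO(-2)$. Together with Theorem \ref{Tnef}, this proves Theorem \ref{TC}.

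\begin{rema}[Fundamental groups]
Wakabayashi also characterizes $\PP^n$ as the only simply connected smooth projective variety with an $F^\infty$-projective structure (cf.~\cite[Theorem C, (ii)]{W1}). The hypersurfaces above are simply connected, so that statement fails at every finite level.
\end{rema}

\begin{thebibliography}{Mo2}

\bibitem[AO]{AO} D. Abramovich and F. Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. \textbf{276} (2001), 89--100; arXiv:math/9808074.

\bibitem[Ch]{Ch} R. Cheng, \emph{$q$-bic hypersurfaces and their Fano schemes}, arXiv:2307.06160.

\bibitem[De]{De} O. Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext, Springer, 2001.

\bibitem[dJS]{dJS} A. J. de Jong and J. Starr, \emph{Higher Fano manifolds and rational surfaces}, Duke Math. J. \textbf{139} (2007), 173--183.

\bibitem[FFK]{FFK} S. Fukasawa, K. Furukawa, and H. Kaji, \emph{Projective varieties admitting an embedding with Gauss map of rank zero}, Adv. Math. \textbf{224} (2010), 2645--2661.

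\bibitem[Ho]{Ho} Y. Hoshi, \emph{Frobenius-projective structures on curves in positive characteristic}, Publ. Res. Inst. Math. Sci. \textbf{56} (2020), 401--430.

\bibitem[JR]{JR} P. Jahnke and I. Radloff, \emph{Threefolds with holomorphic normal projective connections}, Math. Ann. \textbf{329} (2004), 379--400.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Holomorphic projective structures on compact complex surfaces}, Math. Ann. \textbf{249} (1980), 75--94.

\bibitem[Mi]{Mi} Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 245--268.

\bibitem[MM]{MM} Y. Miyaoka and S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem[Mo1]{Mo1} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. \textbf{110} (1979), 593--606.

\bibitem[Mo2]{Mo2} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

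\bibitem[Sh]{Sh} M. Shen, \emph{Rational curves on Fermat hypersurfaces}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 781--784.

\bibitem[W1]{W1} Y. Wakabayashi, \emph{Projective and affine structures in positive characteristic I: Chern class formulas and Characterizations of projective spaces}, arXiv:2011.04846.

\bibitem[W2]{W2} Y. Wakabayashi, \emph{Dormant opers and Gauss maps in positive characteristic}, arXiv:2209.08526.

\bibitem[Ye]{Ye} Y.-G. Ye, \emph{On Fano manifolds with normal projective connections}, Internat. J. Math. \textbf{5} (1994), 265--271.

\end{thebibliography}

\end{document}
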